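\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Higher-order Casimir elements and power sums]{Higher-order Casimir elements and power sums\\ for quantum groups of types $\mathsf B$, $\mathsf C$ and $\mathsf D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
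Dai and Zhang proved that the centre of a quantum group of type $\mathsf B$, $\mathsf C$ or $\mathsf D$ is generated by higher-order Casimir elements of the natural module, together with the order-one Casimir elements of the spin modules in types $\mathsf B$ and $\mathsf D$. We give a short proof that computes no eigenvalues and uses no character formula. A recursion, read off from the coproduct for any module in any type, shows that the Harish-Chandra images deform the power sums without raising their degrees. The theorem then follows by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief history}
Let $\fg$ be a complex simple Lie algebra of rank $n$. By theorems of Rosso \cite{Ros90} and Tanisaki \cite{Tan92}, the centre of the quantum group $\U_q(\fg)$ is isomorphic to the character ring of $\fg$. Concrete central elements come from the $R$-matrix. It attaches to each finite-dimensional module $V$ a matrix $\Gamma_V$ with entries in $\U_q(\fg)$, and the quantum traces of the powers of $\Gamma_V$ are central \cite{FRT90,Res90,ZGB91}. The \emph{higher-order quantum Casimir elements} $C_{V,\ell}$ of Zhang, Gould and Bracken are triangular linear combinations of these traces.

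Faddeev, Reshetikhin and Takhtajan \cite{FRT90} proposed such traces, for the natural module, as generators of the centre. Baumann \cite{Bau98} showed that Reshetikhin's elements generate the centre in types $\mathsf A$ and $\mathsf C$, and the fixed subalgebra of an involution in types $\mathsf B$ and $\mathsf D$. He obtained this from an identity characterising these elements, using Joseph and Letzter's description of the centre. Li \cite{Li10} treated the $C_{V,\ell}$ in type $\mathsf A$. Other exact results on the traces include eigenvalue formulas \cite{GZB91,LZ93,DGL05,JLM23}, a generating function derived from the affine BMW algebra \cite{DRV12}, and Newton relations for quantum matrix algebras \cite{OP05}.

Dai and Zhang \cite[Theorem 5.1]{DZ25} gave explicit generators of the whole centre in types $\mathsf B$, $\mathsf C$ and $\mathsf D$. Their proof starts from the eigenvalue formula of Dancer, Gould and Links \cite{DGL05} and a type $\mathsf C$ analogue of it. They rewrite the formula, one type at a time, as an alternating sum of hook characters, and then apply Jacobi--Trudi identities. The purpose of this note is to prove their theorem directly from the definition of $\Gamma_V$.

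\subsection{Main result and approach}
Let $V$ be the natural module, and let $m=n-1$, $n$, $n-2$ in types $\mathsf B_n$, $\mathsf C_n$, $\mathsf D_n$ respectively. Theorem~\ref{thm:main} says that the centre is generated by $C_{V,1},\dots,C_{V,m}$ and the order-one Casimir elements of the remaining $n-m$ fundamental modules.

No closed formula for the Harish-Chandra image $f_k$ of the quantum trace of $\Gamma_V^k$ is needed. It is enough to know two things:
\begin{enumerate}
\item[(a)] every exponent in $f_k$ is a sum of $k$ weights of $V$;
\item[(b)] at $q=1$, $f_k$ becomes the $k$-th power sum of the weights of $V$.
\end{enumerate}
By (a), the products $f_{\lambda_1}f_{\lambda_2}\cdots$, for partitions $\lambda$ of size at most $m$, lie in a space of invariants whose dimension is at most the number of these partitions. By (b), they are linearly independent. So they span that space, which contains the first $m$ fundamental invariants.

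Both (a) and (b) are visible in a single recursion (Lemma~\ref{lem:rec}), which holds because $\Gamma_V^k$ commutes with the coproducts of the raising generators. We do not use the ribbon element, tensor product decompositions, the Weyl character or dimension formula, or the explicit entries of $\Gamma_V$. Our only inputs are the standard facts recalled in Section~\ref{sec:prelim} and the fundamental theorem on exponential invariants. The hook character formulas of \cite{DZ25} are separate results, which we neither use nor reprove.

The idea of a recursion in $k$ on a highest weight vector is due to Perelomov and Popov \cite{PP68}. It was carried over to the quantum setting in \cite{LZ93,DGL05}, where the matrix of the recursion and its powers are worked out explicitly for the natural module. Nor do we claim as new the comparison with power sums at $q=1$; to our recollection it is already used in \cite{Bau98}. Our contribution is a derivation of the recursion in a few lines for an arbitrary module, and the observation that it need not be solved.

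Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:images} establishes (a) and (b), and Section~\ref{sec:centre} deduces the theorem.

\subsection{Notation}
We write $\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, $P$ for the weight lattice, $W$ for the Weyl group, and $\rho$ for the half-sum of the positive roots. Fix a $W$-invariant inner product that is rational on $P$. In types $\mathsf B$, $\mathsf C$, $\mathsf D$ we take the one for which the usual basis $\varepsilon_1,\dots,\varepsilon_n$ is orthonormal. The ground field is $\KK=\mathbb C(\hat q)$, where $\hat q=q^{1/m_o}$ is an indeterminate and $m_o$ is the least positive integer with $m_o(P,P)\subseteq\mathbb Z$.

Let $\mathcal A\subset\KK$ be the ring of rational functions with no pole at $\hat q=1$. A scalar, matrix or Laurent polynomial $f$ is \emph{regular} if its coefficients lie in $\mathcal A$. In that case $f|_1$ denotes its value at $\hat q=1$.

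\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\fg$ is of arbitrary type. Our conventions agree with those of \cite{DZ25}.

\subsection{The quantum group and its modules}\label{sec:modules}
The algebra $\U=\U_q(\fg)$ has generators $E_i,F_i$ $(1\le i\le n)$ and $K_\mu$ $(\mu\in P)$. The relations are $K_0=1$, $K_\lambda K_\mu=K_{\lambda+\mu}$,
\[
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
and the quantum Serre relations \cite{Jan96}. Here $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The coproduct is
\[
\Delta(K_\mu)=K_\mu\otimes K_\mu,\qquad \Delta(E_i)=K_i\otimes E_i+E_i\otimes1,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
For a word $I=(i_1,\dots,i_r)$, put $E_I=E_{i_1}\cdots E_{i_r}$ and $F_I=F_{i_1}\cdots F_{i_r}$.

Let $V=L(\lambda)$ be the finite-dimensional simple module of type $1$ with highest weight $\lambda$. We denote by $\mathsf P_\mu$ the projection onto the weight space $V_\mu$, and we use the same symbol for an element of $\U$ and its image in $\End(V)$.

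We always use a basis of weight vectors in which the matrices of $E_i$ and $F_i$ are regular. To obtain one, take the $\mathcal A$-span of the vectors $F_Iv$, where $v$ is a highest weight vector. This span is stable under $F_i$. It is also stable under $E_i$, since $[E_i,F_j]$ acts on each weight space by zero or a quantum integer. Its weight components are finitely generated and torsion-free, hence free over the principal ideal domain $\mathcal A$, and we choose a basis of each. In such a basis $\mathsf P_\mu$ and $K_\mu$ are regular as well, and $K_\mu|_1=1$.

\subsection{The Harish-Chandra isomorphism}
Let $\U^0$ be the span of the $K_\mu$. The triangular decomposition gives
\[
\U=\U^0\oplus\Big(\sum_iF_i\U+\sum_i\U E_i\Big).
\]
The resulting projection $\pi:\U\to\U^0$ satisfies
\begin{equation}\label{eq:pi}
\pi(F_iu)=0,\qquad \pi(uE_i)=0,\qquad \pi(K_\mu u)=K_\mu\pi(u)\qquad(u\in\U).
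\end{equation}
Let $\KK[P]$ be the group algebra of $P$, with basis $e^\mu$, and put $\ch V=\sum_\mu(\dim V_\mu)e^\mu$.

\begin{theorem}[\cite{Ros90,Tan92}]\label{thm:HC}
The map $\pi$ sends the centre $\mathcal Z(\U)$ into the span of the $K_{2\mu}$, $\mu\in P$. Its composite with $K_{2\mu}\mapsto q^{-2(\rho,\mu)}e^\mu$ is an algebra isomorphism $\varphi:\mathcal Z(\U)\to\KK[P]^W$.
\end{theorem}

\subsection{Higher-order quantum Casimir elements}
The quasi-$R$-matrix is the following ordered product over the positive roots \cite[\S8.3.3]{KS97}:
\[
\mathfrak R=\prod_{\beta>0}\ \sum_{r\ge0}q_\beta^{r(r-1)/2}\,\frac{(q_\beta-q_\beta^{-1})^r}{[r]_{q_\beta}!}\,F_\beta^r\otimes E_\beta^r,\qquad q_\beta=q^{(\beta,\beta)/2}.
\]
The root vectors $E_\beta$, $F_\beta$ are polynomials in the divided powers of the $E_i$, respectively the $F_i$, with coefficients in $\mathbb Z[\hat q^{\pm1}]$ \cite[\S41.1]{Lus93}. Quantum factorials are units of $\mathcal A$, and $q_\beta-q_\beta^{-1}$ vanishes at $\hat q=1$. We can therefore fix an expansion
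\begin{equation}\label{eq:R}
\mathfrak R=1\otimes1+\sum_{I,J}c_{IJ}\,F_I\otimes E_J,\qquad c_{IJ}\in\mathcal A,\quad c_{IJ}|_1=0,
\end{equation}
where $I,J$ run over pairs of nonempty words of equal length. The values of the $c_{IJ}$ will play no further role.

Long words act as zero on $V$, so the following are elements of $\End(V)\otimes\U$:
\[
\mathcal R=1+\sum_{I,J}c_{IJ}F_I\otimes E_J,\qquad \mathcal R^T=1+\sum_{I,J}c_{IJ}E_J\otimes F_I,\qquad \mathcal K=\sum_\mu\mathsf P_\mu\otimes K_\mu.
\]
Put $\Gamma_V=\mathcal K\mathcal R^T\mathcal K\mathcal R$. Call $X\in\End(V)\otimes\U$ \emph{invariant} if it commutes with $\Delta(u)$ for all $u\in\U$. The defining property of the $R$-matrix says that
\[
\mathcal K\mathcal R\,\Delta(u)=\Delta^{\rm op}(u)\,\mathcal K\mathcal R,\qquad \mathcal K\mathcal R^T\Delta^{\rm op}(u)=\Delta(u)\,\mathcal K\mathcal R^T.
\]
Hence all powers of $\Gamma_V$ are invariant.

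If $X$ is invariant, then its quantum trace $\Tr_qX=(\Tr\otimes\id)\big((K_{2\rho}\otimes1)X\big)$ is central in $\U$ \cite[Proposition 1]{ZGB91}. Define
\[
Z_{V,k}=\Tr_q\big(\Gamma_V^k\big),\qquad C_{V,\ell}=\Tr_q\Big(\Big(\frac{\Gamma_V-1}{q-q^{-1}}\Big)^{\ell}\Big),\qquad C_{\varpi_j}=C_{L(\varpi_j),1}.
\]
Since $Z_{V,0}$ is a scalar, the binomial theorem gives
\begin{equation}\label{eq:CZ}
\KK[C_{V,1},\dots,C_{V,\ell}]=\KK[Z_{V,1},\dots,Z_{V,\ell}]\qquad(\ell\ge1).
\end{equation}

\section{Harish-Chandra images of the quantum traces}\label{sec:images}

Define linear operators $D_i$ and $\Psi$ on $\End(V)$ by
\[
D_i(A)=K_i^{-1}(AE_i-E_iA),\qquad \Psi(A)=A+\sum_{I,J}c_{IJ}\,F_I\,D_J(A),
\]
where $D_J=D_{j_r}\cdots D_{j_1}$ for $J=(j_1,\dots,j_r)$. The sum is finite because $F_I$ is zero on $V$ for long $I$. We let these operators act on $\End(V)\otimes\U^0$ through the first factor. For $X\in\End(V)\otimes\U$, write $\ol X=(\id\otimes\pi)(X)$.

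\begin{lemma}\label{lem:rec}
If $X$ is invariant, then $\ol{\Gamma_VX}=\mathcal K^2\,\Psi(\ol X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pi}, we have $\ol{\mathcal KY}=\mathcal K\ol Y$ and $\ol{\mathcal R^TY}=\ol Y$ for every $Y$. Hence $\ol{\Gamma_VX}=\mathcal K^2\,\ol{\mathcal RX}$.

Since $X$ commutes with $\Delta(E_i)$,
\[
(K_i\otimes E_i)X=X(E_i\otimes1)-(E_i\otimes1)X+X(K_i\otimes E_i).
\]
Multiply on the left by $K_i^{-1}\otimes u$, where $u\in\U$, and apply $\id\otimes\pi$. The last term disappears by \eqref{eq:pi}, leaving
\[
\ol{(1\otimes uE_i)X}=D_i\big(\,\ol{(1\otimes u)X}\,\big).
\]
Induction on the length of $J$ gives $\ol{(1\otimes E_J)X}=D_J(\ol X)$. Therefore $\ol{\mathcal RX}=\Psi(\ol X)$.
\end{proof}

\begin{proposition}\label{prop:image}
Let $V$ be a finite-dimensional simple module of type $1$, and let $k\ge1$.
\begin{enumerate}
\item[(a)] $\varphi(Z_{V,k})$ is a linear combination of the $e^{\mu_1+\dots+\mu_k}$, where $\mu_1,\dots,\mu_k$ are weights of $V$.
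\item[(b)] $\varphi(Z_{V,k})$ is regular, and $\varphi(Z_{V,k})|_1=\sum_\mu(\dim V_\mu)\,e^{k\mu}$.
\item[(c)] $\varphi(Z_{V,1})=\ch V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\mathcal K^2=\sum_\mu\mathsf P_\mu\otimes K_{2\mu}$. Applying Lemma~\ref{lem:rec} to $X=1,\Gamma_V,\dots,\Gamma_V^{k-1}$ in turn gives
\[
\ol{\Gamma_V^k}=\sum_{\mu_1,\dots,\mu_k}A_{\mu_1\dots\mu_k}\otimes K_{2(\mu_1+\dots+\mu_k)},\qquad
A_{\mu_1\dots\mu_k}=\mathsf P_{\mu_1}\Psi\big(\mathsf P_{\mu_2}\Psi(\cdots\mathsf P_{\mu_k}\Psi(1)\cdots)\big),
\]
where each $\mu_i$ runs over the distinct weights of $V$. Consequently
\begin{equation}\label{eq:image}
\varphi(Z_{V,k})=\sum_{\mu_1,\dots,\mu_k}q^{-2(\rho,\mu_1+\dots+\mu_k)}\,\Tr\big(K_{2\rho}A_{\mu_1\dots\mu_k}\big)\,e^{\mu_1+\dots+\mu_k}.
\end{equation}
This proves (a).

If a matrix $A$ is regular, then so is $\Psi(A)$, and $\Psi(A)|_1=A|_1$ by \eqref{eq:R}. Thus each coefficient in \eqref{eq:image} is regular, and its value at $\hat q=1$ is $\Tr(\mathsf P_{\mu_1}\cdots\mathsf P_{\mu_k})$. This trace equals $\dim V_\mu$ if all the $\mu_i$ equal $\mu$, and is zero otherwise. This proves (b).

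Finally, $D_i(1)=0$, so $\Psi(1)=1$ and $A_\mu=\mathsf P_\mu$. As $\Tr(K_{2\rho}\mathsf P_\mu)=q^{2(\rho,\mu)}\dim V_\mu$, formula \eqref{eq:image} gives (c).
\end{proof}

\section{Generators of the centre}\label{sec:centre}

\subsection{Main result}

\begin{theorem}[{Dai--Zhang \cite[Theorem 5.1]{DZ25}}]\label{thm:main}
Let $V=L(\varpi_1)$ be the natural module. The following elements generate the centre of $\U_q(\fg)$ as a $\KK$-algebra:
\begin{enumerate}
\item $C_{V,1},\dots,C_{V,n-1},\,C_{\varpi_n}$ in type $\mathsf B_n$ $(n\ge2)$;
\item $C_{V,1},\dots,C_{V,n}$ in type $\mathsf C_n$ $(n\ge3)$;
\item $C_{V,1},\dots,C_{V,n-2},\,C_{\varpi_{n-1}},\,C_{\varpi_n}$ in type $\mathsf D_n$ $(n\ge4)$.
\end{enumerate}
In each case these $n$ elements are algebraically independent, and no smaller set generates the centre.
\end{theorem}

\subsection{Exponential invariants}
We use the following classical theorem, in which weights are ordered by dominance.

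\begin{theorem}[{\cite[Ch.~VI, \S3.4, Theorem 1]{Bou02}}]\label{thm:inv}
For $1\le j\le n$, let $y_j\in\KK[P]^W$ have $e^{\varpi_j}$ as its unique maximal term. Then $\KK[P]^W$ is a polynomial algebra on $y_1,\dots,y_n$.
\end{theorem}

For each $j$ we may take $y_j$ to be either the character $\ch L(\varpi_j)$ or the orbit sum $o_j=\sum_{\mu\in W\varpi_j}e^\mu$.

\subsection{Proof of the main result}
Let $m=n-1$, $n$, $n-2$ in types $\mathsf B_n$, $\mathsf C_n$, $\mathsf D_n$ respectively, so that $\varpi_j=\varepsilon_1+\dots+\varepsilon_j$ for $j\le m$. The weights of $V$ are the $\pm\varepsilon_i$, together with $0$ in type $\mathsf B$, each of multiplicity one. Put $f_k=\varphi(Z_{V,k})$.

\begin{proposition}\label{prop:count}
The orbit sums $o_1,\dots,o_m$ lie in $\KK[f_1,\dots,f_m]$.
\end{proposition}

\begin{proof}
The sums of at most $m$ weights of $V$ form the set
\[
\Lambda=\Big\{\sum_ia_i\varepsilon_i\ \Big|\ a_i\in\mathbb Z,\ \sum_i|a_i|\le m\Big\}.
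\]
Let $S$ be the space of $W$-invariants in the span of the $e^\mu$, $\mu\in\Lambda$. It contains $o_1,\dots,o_m$, and its dimension is the number of $W$-orbits in $\Lambda$.

Let $\mathcal P$ be the set of partitions of size at most $m$, including the empty one. By permuting coordinates and changing signs, we see that every orbit in $\Lambda$ contains $\sum_i\lambda_i\varepsilon_i$ for some $\lambda\in\mathcal P$. In type $\mathsf D$ the parity condition on sign changes is no obstacle, since $m<n$ forces a zero coordinate. Hence $\dim S\le|\mathcal P|$.

For $\lambda\in\mathcal P$, put $f_\lambda=f_{\lambda_1}f_{\lambda_2}\cdots$. These elements are $W$-invariant by Theorem~\ref{thm:HC}, so they lie in $S$ by Proposition~\ref{prop:image}(a). By Proposition~\ref{prop:image}(b), they are regular, and with $x_i=e^{\varepsilon_i}$,
\[
f_k|_1=x_1^k+\dots+x_n^k+(\text{terms of degree}\le0).
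\]
Here the Laurent polynomials are graded by $\deg x_i^{\pm1}=\pm1$. The top homogeneous component of $f_\lambda|_1$ is therefore the power sum symmetric polynomial $p_\lambda(x_1,\dots,x_n)$.

Since $p_1,\dots,p_n$ are algebraically independent and $m\le n$, the $p_\lambda$ with $\lambda\in\mathcal P$ are linearly independent over $\mathbb C$. Hence so are the $f_\lambda|_1$. It follows that the $f_\lambda$ are linearly independent over $\KK$: a nontrivial relation could be rescaled by a power of $\hat q-1$ to have regular coefficients, not all vanishing at $\hat q=1$.

The $f_\lambda$ are thus a basis of $S$. In particular their span contains $o_1,\dots,o_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\subseteq\mathcal Z(\U)$ be the subalgebra generated by the listed elements. By \eqref{eq:CZ}, it contains $Z_{V,k}$ for $k\le m$ and $Z_{L(\varpi_j),1}$ for $j>m$. So $\varphi(B)$ contains $o_j$ for $j\le m$, by Proposition~\ref{prop:count}, and $\ch L(\varpi_j)$ for $j>m$, by Proposition~\ref{prop:image}(c). Theorem~\ref{thm:inv} gives $\varphi(B)=\KK[P]^W$, and hence $B=\mathcal Z(\U)$.

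The last assertion holds because $\KK[P]^W$ has transcendence degree $n$ over $\KK$.
\end{proof}

\begin{remark}
In types $\mathsf B$ and $\mathsf D$, the elements $C_{V,\ell}$, $\ell\ge1$, do not generate the centre on their own. By Proposition~\ref{prop:image}(a), their images involve only exponents in $\bigoplus_i\mathbb Z\varepsilon_i$, whereas the spin weights have half-integral coordinates.
\end{remark}

\begin{remark}
Since Proposition~\ref{prop:image} holds in every type, the same count applies elsewhere.

In type $\mathsf A_n$, take the natural module and $m=n$. The sums of at most $n$ weights of $V$ form orbits indexed by $\mathcal P$, and they include all the fundamental weights. The $f_k|_1$ with $k\le n$ are algebraically independent by Newton's identities. This recovers the result of \cite{Li10} that $C_{V,1},\dots,C_{V,n}$ generate the centre.

In type $\mathsf G_2$, take the seven-dimensional module $V=L(\varpi_1)$ and $m=2$. The sums of at most two weights of $V$ form the four orbits of $0$, $\varpi_1$, $\varpi_2$, $2\varpi_1$. These are also the highest weights of the values at $\hat q=1$ of $1$, $f_1$, $f_1^2-f_2$, $f_2$. The four elements are therefore independent, and $C_{V,1}$, $C_{V,2}$ generate the centre.
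\end{remark}

\end{document}
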